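\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\move}{\textnormal{move}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{History-Independent Memory Reallocation\\ with Polylogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the memory reallocation problem, objects of different sizes are inserted and deleted, and must be kept in disjoint intervals of an array that is at most a $1-\e$ fraction full. Objects may be moved, and the moved volume divided by the size of the updated object is called the \emph{overhead}. An allocator is \emph{strongly history independent} if its layout is determined by the current set of objects and its random bits. Kuszmaul gave such an allocator with expected overhead $O(\log(1/\e))$ for objects that occupy at most an $\e^4$ fraction of the array. For arbitrary sizes, polylogarithmic overhead was obtained only recently, by Jin, with an allocator that depends on the history.

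Using a rounding procedure from online machine covering, we first obtain a simple strongly history-independent allocator for arbitrary sizes with expected overhead $\tilde O(1/\e)$. Our main result lowers this to $O(\log^{12}(1/\e))$. The rounding leaves few possible values for the total size of a set, so many sets of objects are interchangeable. We use this symmetry to group the objects into bundles of polylogarithmically many sizes, in such a way that the grouping depends only on the current set and changes little under an update.
\end{abstract}

\section{Introduction}

We study the allocation of an array of $M$ cells to a changing set of objects. Each object $x$ has an integer size $\mu(x)$ and needs $\mu(x)$ consecutive cells. Objects are inserted and deleted one at a time, and their total size never exceeds $(1-\e)M$. Deletions fragment the free space, so some objects have to be moved. The \emph{memory reallocation problem} asks to minimize the \emph{overhead} of an update, which is the total size of the updated and moved objects divided by the size of the updated object. This is the measure known in online scheduling as the migration factor~\cite{SSS09}.

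A folklore allocator has overhead $O(1/\e)$: it finds a short interval with enough free cells and compacts it. Randomization does much better. Farach-Colton, Kuszmaul, Sheffield and Westover~\cite{FKSW24} obtain expected overhead $\tilde O(\e^{-1/2})$, and Jin~\cite{J26} obtains $O(\log^4(1/\e)(\log\log(1/\e))^2)$.

\paragraph*{History independence.}
An allocator is \emph{strongly history independent}~\cite{NT01,HHMPR05} if, once its random bits are fixed, its layout is a function of the current set of objects. Someone who inspects the layout, even repeatedly, then learns nothing about the past beyond the sets stored at those moments. Moreover, two parties that share the random bits and hold the same set agree on every address. From now on we omit the word ``strongly''.

Kuszmaul~\cite{K23} gives a history-independent allocator with expected overhead $O(\log(1/\e))$, provided that all objects have size at most $\e^4M$. For larger objects he conjectured that overhead of order $1/\e$ cannot be avoided. The allocators of~\cite{FKSW24,J26} refute this conjecture, but they give up history independence: they repair each deletion by a substitution, and rebuild parts of the array after enough updates have accumulated. This leaves the question of whether a history-independent allocator can handle arbitrary sizes with polylogarithmic overhead. To our knowledge, no bound subpolynomial in $1/\e$ was known.

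\paragraph*{Rounding and symmetry.}
A history-independent allocator in effect solves the offline problem anew after each update. G\'alvez, Soto and Verschae~\cite{GSV20} show, for online machine covering, how this can be compatible with little migration. They round sizes in a way that does not depend on the instance and makes all big sizes multiples of a common unit. Sums of sizes then take few values, so many parts of a solution are interchangeable. A monotonicity argument shows that only a few of these parts have to change. Their algorithm chooses among the symmetric solutions by looking at the previous one, which is not allowed here. We use their rounding and make such choices with the random bits instead.

\paragraph*{Related Work.}
History-independent allocation of records of variable size goes back to Naor and Teague~\cite{NT01}. The case of equal sizes is closely related to history-independent hashing~\cite{BG07} and to memoryless worker-task assignment~\cite{BKPTW22}. Kuszmaul~\cite{K23} proves a nearly logarithmic lower bound for history-independent allocators. Bender et al.~\cite{BFFFG17} study reallocation when the cost of moving an object is unknown.

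On the negative side, Jin~\cite{J26} proves that every allocator has expected overhead $\Omega(\log(1/\e))$ and expected squared overhead $\Omega(\e^{-1/7})$ on some update. Polylogarithmic overhead for each update is therefore possible only in expectation.

Jin's upper bound is the closest work to ours. It uses a theorem of Erd\H{o}s and S\'ark\"ozy~\cite{ES92} to extract, greedily and repeatedly, many disjoint \emph{bundles} of objects with the same total size. This reduces the problem to the case of few distinct sizes, which is handled as in~\cite{FKSW24}. We follow the same two-step plan. However, the greedy extraction gives no bound on how much the bundles change when one object is added, and such a bound is what history independence requires.

\paragraph*{Our Contribution.}
We answer the question affirmatively, with a history-independent allocator for arbitrary sizes that has expected overhead $O(\log^{12}(1/\e))$ (Theorem~\ref{thm:main}). With the lower bound above, the optimal history-independent overhead is thus $(\log(1/\e))^{\Theta(1)}$. We also show that objects can be stored with no gaps at all, even in a full array, with expected overhead $O(\log^{12}M)$.

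We first give a history-independent layout whose overhead is proportional to the number of distinct sizes, up to a logarithm. Combined with the rounding of~\cite{GSV20}, it already has overhead $\tilde O(1/\e)$.

The second part contains the new ingredient, a bundling with few sizes that is stable under updates. We prove that every set of objects has a \emph{currency}. This is a set of logarithmically many numbers such that at least half of the objects have sizes that are small integer combinations of them, and each number is likely to be a subset sum of a small random sample of these objects. We cut these objects at random into buckets of $N$ objects, with $N$ polylogarithmic. Written in the currency, the sizes of two buckets differ by about $\sqrt N$ coins of each value, while each bucket contains about $N$ such coins, both up to logarithmic factors. So every bucket can pay out its excess, and what is left has \emph{exactly} the same size in all buckets. Since the buckets do this separately, an update typically affects only a few of them.

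\section{Preliminaries}

Objects come from a finite, linearly ordered universe, whose cardinality appears in none of our bounds. For a set $S$ of objects, $\mu(S)$ is its total size, and $S+x$ stands for $S\cup\{x\}$ with $x\notin S$. A \emph{layout} assigns to the objects of $S$ disjoint integer intervals of $[0,M)$ of the right lengths. It is \emph{compact} if it fills $[0,\mu(S))$.

\begin{definition}
A \textbf{history-independent allocator} maps a random seed and a set $S$ to a layout of $S$. Let $\move(S,S')$ be the total size of the objects of $S\cap S'$ that are placed differently in the layouts of $S$ and $S'$ for the same seed. The allocator has \textbf{expected overhead} $\beta$ if $\mu(x)+\E[\move(S,S+x)]\le\beta\mu(x)$ whenever $S+x$ respects the bound on the total size.
\end{definition}

The definition covers insertions and deletions alike, and it bounds the expected cost of each update in any sequence chosen independently of the seed. All random choices below are read from the seed, and different uses of a lemma read independent parts of it.

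\subsection{Choices that are stable under updates}

We make choices by taking the first element in a random order, as in min-wise hashing~\cite{B97}. The following monotonicity plays the role that the monotonicity of load profiles has in~\cite{GSV20}.

\begin{observation}\label{obs:mono}
Let $\emptyset\ne A'\subseteq A$ be finite sets, and remove from each its first element in a uniformly random order of $A$. The two removed elements differ with probability $|A\setminus A'|/|A|$, and what remains of $A'$ is contained in what remains of $A$.
\end{observation}

Indeed, the first element of $A$ is either also the first of $A'$, or does not belong to $A'$. The next two lemmas are standard consequences; see~\cite{BKPTW22,K23} and~\cite{BGH23}, respectively, for arguments of this kind.

\begin{lemma}\label{lm:order}
One can assign to each set $S$ a random enumeration $\pi_S(1),\dots,\pi_S(|S|)$, called its \textbf{stable order}, so that $\pi_S$ is uniformly distributed and, for $j\le n=|S|$,
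\[
\Pr[\pi_S(j)\ne\pi_{S+x}(j)]=\frac1{n-j+2}.
\]
In particular, at most $\ln(n+1)$ of the first $n$ positions change in expectation.
\end{lemma}

\begin{proof}
Each position $j$ has its own uniformly random order of the universe, and takes the first element of $S$ not taken by an earlier position. The result is uniform. By Observation~\ref{obs:mono} and induction, the $n-j+2$ elements available to position $j$ in the run on $S+x$ include the $n-j+1$ available in the run on $S$. The same observation gives the probability.
\end{proof}

\begin{lemma}\label{lm:select}
Let $\R$ be a finite set. One can assign to each function $f:\R\to\mathbb{R}$ with $\max f\ge1$ a random element $r(f)\in\R$ so that always $f(r(f))>0$, and
\[
\Pr[r(f)\ne r(f')]\le\gamma\,(1+2\ln|\R|)\qquad\text{whenever }\|f-f'\|_\infty\le\gamma.
\]
\end{lemma}

\begin{proof}
Draw $\tau$ uniformly from $(0,1)$ and, independently, a random order of $\R$. Let $r(f)$ be the first element of the nonempty set $V_\tau(f)=\{r:f(r)\ge\tau\}$.

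Assume $\gamma<1$ and put $v(\tau)=|V_\tau(f)|$. Both $V_\tau(f)$ and $V_\tau(f')$ contain $V_{\tau+\gamma}(f)$ and are contained in $V_{\tau-\gamma}(f)$. The two choices agree if the first element of $V_{\tau-\gamma}(f)$ lies in $V_{\tau+\gamma}(f)$. Given $\tau\le1-\gamma$, they therefore differ with probability at most
\[
1-\frac{v(\tau+\gamma)}{v(\tau-\gamma)}\le\ln v(\tau-\gamma)-\ln v(\tau+\gamma).
\]
The integral of the right side over $(0,1-\gamma)$ is $\int_{-\gamma}^{\gamma}\ln v-\int_{1-2\gamma}^{1}\ln v\le2\gamma\ln|\R|$. The case $\tau>1-\gamma$ has probability $\gamma$.
\end{proof}

\subsection{Rounding procedure}

Let $0<\e\le1/2$, and let $\delta$ and $W$ be the powers of two with $\e/32<\delta\le\e/16$ and $M/2<W\le M$. We use the rounding of~\cite{GSV20}, which derives from Hochbaum and Shmoys~\cite{HS88}, except that we round up. If $2^e\le\mu(x)<2^{e+1}$, then $\tmu(x)$ is the smallest multiple of $\delta2^e$ that is at least $\mu(x)$. This value does not depend on the other objects, so it carries no information about the history. An object is \emph{big} if $\tmu(x)\ge\delta^3W$, and \emph{small} otherwise.

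\begin{lemma}\label{lm:rounding}
Rounded sizes are integers with $\mu(x)\le\tmu(x)\le(1+\delta)\mu(x)$. Moreover,
\begin{enumerate}
\item each range $[2^e,2^{e+1})$ contains at most $1/\delta$ possible rounded sizes, and
\item the rounded size of a big object is a multiple of $g=\max\{1,\delta^4W\}$, and $M/g\le2/\delta^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta2^e\le1$ the size does not change. Otherwise it grows by less than the integer $\delta2^e$. A rounded size in $[2^e,2^{e+1})$ is a multiple of $\delta2^e$, which gives the first item. For a big object $2^e\ge\delta^3W$, so $\delta2^e$ is a multiple of $\delta^4W$. Finally, $M<2W$.
\end{proof}

Measured in units of $g$, the big objects form an instance of total size $O(1/\e^4)$. The small objects can be handled by the method of Kuszmaul~\cite{K23}. This gives the following reduction, which we prove in Appendix~\ref{app:small} for completeness.

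\begin{lemma}\label{lm:reduction}
Suppose that the big objects, with their rounded sizes, have a compact history-independent allocator with expected overhead $\beta$. Then there is a history-independent allocator for all sets $S$ with $\mu(S)\le(1-\e)M$ that has expected overhead $O(\beta+\log(1/\e))$ and uses only cells in $[0,\mu(S)+\e M)$.
\end{lemma}

It remains to design compact allocators for sets of total size at most $M$. For these we may increase $M$, so we assume that $M=2^\lambda$ for an integer $\lambda\ge6$.

\section{A simple allocator with $\tilde O(1/\e)$ overhead}

Objects of equal size can trade places without disturbing anything else. We therefore lay out anonymous \emph{slots} first, and then decide which object uses which slot. The slots whose number changes often are kept near the right end. This is a history-independent form of the level structure of~\cite{FKSW24}, as presented in~\cite{J26}: the counter of updates is replaced by the number of objects present.

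Draw $\rho$ uniformly from $\{0,\dots,2^\lambda-1\}$. For $0\le j\le\lambda$, let $t_j(n)$ be the largest $t\in\{1,\dots,n\}$ with $t\equiv\rho\pmod{2^j}$, or $0$ if there is none. Let $t_{\lambda+1}(n)=0$. For $n\le M$ we have $t_0(n)=n$ and $0\le t_j(n)-t_{j+1}(n)\le2^j$.

If there are $n_c$ objects of size $c$, we create slots of length $c$ numbered $1,\dots,n_c$. The slots $t$ with $t_{j+1}(n_c)<t\le t_j(n_c)$, in increasing order, form the \emph{chunk} $(c,j)$. Its \emph{weight} is $c2^j$, an upper bound on its length. The chunks of all sizes are placed from left to right without gaps, by decreasing weight, with ties broken by $c$. Slot $t$ of length $c$ holds the $t$-th object in the stable order of the objects of size $c$.

\begin{lemma}\label{lm:few}
If $S$ and $S'$ each have at most $K$ distinct sizes, then this compact allocator satisfies $\E[\move(S,S')]\le O(K\lambda)\cdot\mu(S\sd S')$.
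\end{lemma}

\begin{proof}
We can pass from $S$ to $S\cap S'$ and then to $S'$ one object at a time, and all intermediate sets have at most $K$ sizes. So it suffices to consider $S'=S+x$. Let $c=\mu(x)$, and let $n$ be the number of objects of size $c$ in $S$.

Let $J$ be the largest $j\le\lambda$ with $n+1\equiv\rho\pmod{2^j}$. Since $\Pr[J\ge j]=2^{-j}$, we have $\E[2^J]\le\lambda+1$. For $j>J$ we have $t_j(n+1)=t_j(n)$. Hence the chunks of weight greater than $c2^J$ keep their slots, and since they form a prefix of the array, they keep their addresses. For each size, the weights of the other chunks sum to at most $2c2^J$. Their total length is thus at most $2Kc(\lambda+1)$ in expectation.

An object outside those chunks moves only if its slot number changes. This happens only to objects of size $c$, and by Lemma~\ref{lm:order} to at most $\ln(n+1)\le\lambda$ of them in expectation.
\end{proof}

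By Lemma~\ref{lm:rounding}, the big objects have $O((1/\e)\log(1/\e))$ rounded sizes, and in units of $g$ we can take $\lambda=O(\log(1/\e))$. Lemmas~\ref{lm:reduction} and~\ref{lm:few} now give our first result.

\begin{theorem}
There is a history-independent allocator for objects of arbitrary sizes with expected overhead $O((1/\e)\log^2(1/\e))$.
\end{theorem}

\section{Stable bundling and overhead $O(\log^{12}(1/\e))$}

So far we have used that there are few sizes. We now use that there are few \emph{sums}. We partition the objects into bundles that have only $O(\lambda^3)$ distinct total sizes, and apply Lemma~\ref{lm:few} to the bundles. The parameters, whose constants are not optimized, are
\[
s=4\lambda,\qquad m=2s^2,\qquad \Delta=25600\,ms^2,\qquad N=800\,\Delta ms,\qquad n_0=800\,mN .
\]
In particular $N=\Theta(\lambda^7)$.

\paragraph*{Currencies.}
We begin with the additive structure that every set of objects has.

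\begin{definition}
A \textbf{currency} is a nonempty set $C\subseteq\{1,\dots,sM\}$ with $|C|\le s$. An object $x$ is \textbf{payable} in $C$ if $\mu(x)=\sum_{c\in C}a_c\,c$ for some $a\in\{-2,\dots,2\}^C$. A \textbf{coin of value $c$} is a collection of payable objects of total size $c$.
\end{definition}

For a nonempty set $S$, let $S_C$ be its subset of payable objects. Let $q_c(S,C)$ be the probability that a sequence of $m$ independent uniform samples from $S$ has a subsequence that is a coin of value $c$. Here an object drawn twice may be used twice. The next lemma is our tool for bounding $q_c$ from below.

\begin{lemma}\label{lm:second}
Let $|S|=n$, $1\le t\le s$ and $\emptyset\ne H\subseteq S^t$. Suppose that, for every $j$, prescribing the entries in any $j$ coordinates leaves at most $16(2/n)^j|H|$ tuples of $H$. Then, with probability at least $1/50$, a sequence of $m$ independent uniform samples from $S$ has a subsequence in $H$.
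\end{lemma}

\begin{proof}
Let $w=2s$ and cut the first $tw\le m$ samples into $t$ consecutive rows of length $w$. A \emph{transversal} picks one position in each row. Let $Y$ count the transversals whose samples form a tuple of $H$. Then $\E Y=w^tp$, where $p=|H|/n^t$.

Consider two transversals that pick the same position in exactly $j$ rows. Given the samples of the first, the second forms a tuple of $H$ with probability at most $16(2/n)^j|H|/n^{t-j}=16\cdot2^jp$. There are at most $\binom tj w^{2t-j}$ such ordered pairs, so
\[
\E Y^2\le16\,p^2w^{2t}\,(1+2/w)^t\le16e\,(\E Y)^2 .
\]
By the Cauchy--Schwarz inequality, $\Pr[Y>0]\ge(\E Y)^2/\E Y^2\ge1/50$.
\end{proof}

The following proof passes to an extremal subfamily, as is done in work on sunflowers~\cite{ALWZ21}. We add a penalty on the number of objects used, which forces every object that is used to be used often.

\begin{lemma}\label{lm:currency}
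Every set $S$ of $n\ge\lambda$ objects of size at most $M$ has a currency $C$ with $|S_C|\ge n/2$ and $q_c(S,C)\ge1/50$ for all $c\in C$.
\end{lemma}

\begin{proof}
For $U\subseteq S$, $0\le t\le s$ and an integer $z$, let $H(U,t,z)$ be the set of tuples in $U^t$ whose sizes sum to $z$. Choose $(U,t,z)$ to maximize
\[
\Phi(U,t,z)=|H(U,t,z)|\cdot(2/n)^t\cdot2^{-\lambda|U|/n},
\]
and let $H=H(U,t,z)$. The tuples of $S^s$ have at most $sM$ different sums, so the maximum is at least $2^{s-\lambda}/(sM)=4^\lambda/(4\lambda)>2$. Since $\Phi(U,t,z)\le2^t$, we get $t\ge2$.

Prescribing $j$ coordinates of a tuple of $H$ to be given objects of $U$ leaves a family of the form $H(U,t-j,z')$. By maximality,
\begin{equation}\label{eq:spread}
|H(U,t-j,z')|\le(2/n)^j|H|\qquad\text{for all $0\le j\le t$ and all $z'$.}
\end{equation}
Taking $j=1$ and summing over the first entry gives $|H|\le|U|(2/n)|H|$, that is, $|U|\ge n/2$.

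Now fix $x\in U$. Maximality also gives $|H(U\setminus\{x\},t,z)|\le2^{-\lambda/n}|H|$. As $\lambda\le n$, at least $(1-2^{-\lambda/n})|H|\ge\lambda|H|/(2n)$ tuples of $H$ contain $x$. The number of tuples with $x$ in any given coordinate is $|H_x|$, where $H_x=H(U,t-1,z-\mu(x))$. Therefore
\[
|H_x|\ge\frac{\lambda|H|}{2nt}\ge\frac{|H|}{8n}.
\]
By~\eqref{eq:spread}, prescribing $j$ coordinates in $H_x$ leaves at most $(2/n)^{j+1}|H|\le16(2/n)^j|H_x|$ tuples. So Lemma~\ref{lm:second} applies to $H$ and to each $H_x$. It shows that every number in
\[
D=\{z\}\cup\{z-\mu(x):x\in U\}\subseteq\{1,\dots,sM\}
\]
is, with probability at least $1/50$, the total size of a subsequence of the $m$ samples that lies in $U$.

Let $C$ be an inclusion-maximal subset of $D$ whose $2^{|C|}$ subset sums are distinct. These sums lie between $0$ and $(sM)^2<2^s$, so $|C|\le s$ and $C$ is a currency. If $d\in D\setminus C$, then two different subsets of $C\cup\{d\}$ have the same sum, and exactly one of them contains $d$. Hence every element of $D$ is a combination of $C$ with coefficients in $\{-1,0,1\}$. Since $\mu(x)=z-(z-\mu(x))$, all objects of $U$ are payable. Both claims follow.
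\end{proof}

To choose a currency in a stable way, we give it the score
\[
f_S(C)=\min\Bigl\{\frac{4|S_C|}{|S|}-1,\ \min_{c\in C}\bigl(100\,q_c(S,C)-1\bigr)\Bigr\}.
\]
For $|S|\ge\lambda$, Lemma~\ref{lm:currency} says that $\max f_S\ge1$. Let $C(S)$ be the currency that Lemma~\ref{lm:select} assigns to $f_S$.

\begin{lemma}\label{lm:stablecurrency}
Let $|S|\ge\lambda$ and $C=C(S)$. Then $|S_C|>|S|/4$ and $q_c(S,C)>1/100$ for all $c\in C$. Moreover, $\Pr[C(S)\ne C(S+x)]=O(\lambda^4/|S|)$.
\end{lemma}

\begin{proof}
The first statement says that $f_S(C)>0$. Whether an object is payable in a given currency does not depend on $S$, and the uniform distributions on $S$ and $S+x$ have total variation distance $1/(|S|+1)$. Hence $\|f_S-f_{S+x}\|_\infty\le100m/(|S|+1)$. There are at most $(sM)^s=2^{O(\lambda^2)}$ currencies, and Lemma~\ref{lm:select} gives the bound.
\end{proof}

\paragraph*{Description of the bundling.}
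The \emph{buckets} $B_1,B_2,\dots$ of a set are obtained by cutting its stable order into consecutive pieces of $N$ objects. The last piece may be shorter, and pieces of exactly $N$ objects are called \emph{full}. Given a currency $C$, let $a(x)\in\{-2,\dots,2\}^C$ be the lexicographically first vector that represents the size of a payable object $x$. For a set $B$ of payable objects put $a_c(B)=\sum_{x\in B}a_c(x)$, so that $\mu(B)=\sum_ca_c(B)\,c$.

Algorithm~\ref{alg:split} takes coins out of the full buckets until they all have the same size. Algorithm~\ref{alg:bundle} applies it to the payable objects and repeats with the others.

\begin{algorithm}[ht]
\caption{Split}\label{alg:split}
\begin{algorithmic}[1]
\Require A currency $C$ and a set $G$ of at least $2N$ payable objects.
\State let $B_1,B_2,\dots$ be the buckets of $G$.
\For{each full bucket $B$}
\State set $d_c(B)\gets a_c(B)-a_c(B_1)+\Delta$ for all $c\in C$.
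\State choose pairwise disjoint coins in $B$, exactly $d_c(B)$ of each value $c$, taking the lexicographically first such choice.\label{st:coins}
\State if there is no such choice, \textbf{fail} and return the single bundle $G$.
\EndFor
\State \Return as bundles: each chosen coin, the rest of each full bucket (if nonempty), and the last bucket if it is not full.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Bundling}\label{alg:bundle}
\begin{algorithmic}[1]
\Require A set $S$ with $\mu(S)\le M$. Each round reads its own part of the seed.
\For{rounds $i=1,2,\dots$}
\State draw $T$ uniformly from $\{n_0,\dots,2n_0-1\}$.
\State if $|S|<T$, output the buckets of $S$ as bundles and \textbf{stop}.\label{st:stop}
\State set $C\gets C(S)$ and output the bundles of Split$(C,S_C)$.
\State set $S\gets S\setminus S_C$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:sizes}
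For every seed, the bundles of Algorithm~\ref{alg:bundle} partition $S$ and have $O(\lambda^2)$ distinct sizes.
\end{lemma}

\begin{proof}
If Split does not fail, then the rest of a full bucket $B$ has size
\[
\sum_{c\in C}\bigl(a_c(B)-d_c(B)\bigr)c=\sum_{c\in C}\bigl(a_c(B_1)-\Delta\bigr)c,
\]
which does not depend on $B$. So a call to Split, failed or not, produces at most $s+2$ sizes. By Lemma~\ref{lm:stablecurrency}, each call removes more than a quarter of the remaining objects, so there are $O(\lambda)$ rounds. Step~\ref{st:stop} adds at most $2n_0/N=O(\lambda^2)$ bundles.
\end{proof}

\paragraph*{Bounding the overhead.}
A failure of Split creates a very large bundle, so we first show that failures are rare.

\begin{lemma}\label{lm:fail}
Let $\mu(S)\le M$ and $|S|\ge n_0$, and let $C$ be a currency with $f_S(C)>0$. Then Split$(C,S_C)$ fails with probability at most $1/M$.
\end{lemma}

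\begin{proof}
Let $G=S_C$, so that $|G|>n_0/4=200mN$. By Lemma~\ref{lm:order}, each full bucket $B$ is a uniformly random sequence of $N$ distinct objects of $G$. We bound separately how many coins $B$ must pay and how many it contains.

For $c\in C$, the mean of $a_c(B)$ is the same for all full buckets. Hoeffding's inequality, which also holds for sampling without replacement~\cite{H63}, says that a sum of $N$ sampled values from $[-2,2]$ deviates from its mean by $u$ or more with probability at most $2e^{-u^2/(8N)}$. For $u=\Delta/2$ this equals $2e^{-s}$. If no such deviation occurs for any full bucket and any $c$, then $0\le d_c(B)\le2\Delta$ for all of them.

Now cut $B$ into $800\Delta s$ consecutive groups of $m$ objects, and reserve $800\Delta$ groups for each $c\in C$. A sequence of $m$ independent uniform samples from $G$ contains a coin of value $c$ with probability at least $q_c(S,C)>1/100$. To see this, sample from $S$ and replace each sample outside $G$ by a fresh one from $G$. Conditioned on the earlier groups of $B$, a group is distributed as $m$ independent samples from $G$ conditioned on being distinct and avoiding those groups. This condition is violated with probability at most $mN/|G|\le1/200$. Hence a group reserved for $c$ contains a coin of value $c$ with probability at least $1/200$, whatever the earlier groups are.

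The number of such groups therefore dominates a binomial variable of mean $4\Delta$. By the Chernoff bound it is below $2\Delta$ with probability at most $e^{-\Delta/2}\le e^{-s}$. Coins from different groups are disjoint, so if none of the above events occurs, Step~\ref{st:coins} succeeds for every full bucket. A union bound over the buckets and the values $c$ gives failure probability at most $3sMe^{-s}\le1/M$.
\end{proof}

We now compare the runs of Algorithm~\ref{alg:bundle} on $S$ and $S+x$ with the same seed. An object of $S+x$ is \emph{disturbed} if its bundle in the second run is not a bundle of the first run. The set passed to the next round depends on the currency, but not on the coins that Split chooses. For this reason, changes do not multiply from round to round.

\begin{lemma}\label{lm:stable}
If $\mu(S+x)\le M$, then the expected number of disturbed objects is $O(\lambda^8)$.
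\end{lemma}

\begin{proof}
Call a round \emph{aligned} if the two runs enter it with sets $R$ and $R+x$, for some $R$. The first round is aligned. Consider an aligned round, condition on the earlier rounds, and let $n=|R|$. The threshold $T$ and the choice of the currencies lead to one of five cases. The stable order used in the round is independent of which case occurs.

\begin{enumerate}
\item \emph{Only the run on $R$ stops.} Then $T=n+1$, which has probability at most $1/n_0$. At most $2n_0$ objects of $R+x$ are disturbed, so this case contributes $O(1)$ to the expectation.

\item \emph{Neither run stops and the currencies differ.} At most $n+1$ objects of $R+x$ are disturbed. By Lemma~\ref{lm:stablecurrency}, this case contributes $O(\lambda^4)$.

\item \emph{Both runs choose $C$, and $x$ is not payable.} The runs output the same bundles, and the next round is aligned.

\item \emph{Both runs stop.} By Lemma~\ref{lm:order}, and counting the new last position, at most $\lambda+1$ buckets of $R+x$ are not buckets of $R$, in expectation. They contain at most $N(\lambda+1)$ objects in expectation.

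\item \emph{Both runs choose $C$, and $x$ is payable.} All later rounds are identical, and we compare Split on $G=R_C$ and on $G+x$. By Lemma~\ref{lm:fail}, one of the two calls fails with probability at most $2/M$. By Lemma~\ref{lm:order} and $|G|\ge2N$, the first buckets differ with probability at most $2N/|G|$. These events disturb at most $|G|+1\le M$ objects, so they contribute $O(N)$. Outside them, a bucket common to both calls has the same numbers $d_c$ and is split in the same way. As in the previous case, the other buckets contain at most $N(\lambda+1)$ objects in expectation.
\end{enumerate}

Every case except the third accounts for all objects of $R+x$ and ends the comparison. There are $O(\lambda)$ rounds, so the first two cases contribute $O(\lambda^5)$ in total. The last two cases occur at most once, and given that one occurs, it disturbs $O(N\lambda)=O(\lambda^8)$ objects in expectation.
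\end{proof}

Combining the bundling with the allocator for few sizes gives the main result.

\begin{theorem}\label{thm:main}
For objects of arbitrary sizes, the following hold.
\begin{enumerate}
\item There is a compact history-independent allocator for sets of total size at most $M$ with expected overhead $O(\log^{12}M)$.
\item For every $0<\e\le1/2$ and every $M$, there is a history-independent allocator for sets of total size at most $(1-\e)M$ with expected overhead $O(\log^{12}(1/\e))$. It stores each set $S$ within $[0,\mu(S)+\e M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, divide $S$ into the classes $\{y:2^e\le\mu(y)<2^{e+1}\}$ for $0\le e\le\lambda$, and run Algorithm~\ref{alg:bundle} on each class. By Lemma~\ref{lm:sizes}, the resulting family $\B(S)$ of bundles has at most $K=O(\lambda^3)$ distinct sizes. Treat each bundle as a single object, whose members are stored consecutively in the order of the universe. Place the bundles with the allocator of Lemma~\ref{lm:few}, using an independent part of the seed. The layout is compact and depends only on $S$ and the seed.

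Adding $x$ changes only the bundles of its own class, in which all objects have size less than $2\mu(x)$. Every object in a bundle of $\B(S)\sd\B(S+x)$ is disturbed, and it lies in at most two such bundles. By Lemma~\ref{lm:stable}, the total size $Z$ of these bundles satisfies $\E Z=O(\lambda^8)\mu(x)$. Any other object moves only if its bundle moves. Conditioning on the two families and applying Lemma~\ref{lm:few}, we obtain
\[
\E[\move(S,S+x)]\le\bigl(1+O(K\lambda)\bigr)\,\E Z=O(\lambda^{12})\,\mu(x).
\]

For the second part, apply the first to the big objects, with their rounded sizes measured in units of $g$. By Lemma~\ref{lm:rounding}, these are integers of total at most $2/\delta^4$. The overhead is thus $O(\log^{12}(1/\e))$, and Lemma~\ref{lm:reduction} completes the proof.
\end{proof}

\subsection{A note on the exponent and the running time}

Theorem~\ref{thm:main} does not determine the optimal power of the logarithm. It lies between $1$ and $12$ with history independence, and between $1$ and $4$ without it~\cite{J26}. We do not improve the latter range, and we do not know whether the two powers differ. Also, our bounds count only moved volume. The allocator is computable by exhaustive search, but we make no claim about its running time or about the length of its seed.

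\appendix
\section{Proof of Lemma~\ref{lm:reduction}}\label{app:small}

The method of this appendix follows Kuszmaul~\cite{K23}. An interval of length $\ell$ is \emph{aligned} if it starts at a multiple of $\ell$. Let $P$ be a power of two, let $F$ be a union of aligned intervals of length $P$, and let $Y$ be a set of items whose lengths are powers of two not exceeding $P$. Write $\ell(Y)$ for their total length.

The procedure \emph{random fit} treats the items by decreasing length, with ties broken in a fixed way. Each item has its own random order of the aligned intervals of its length, and takes the first one that lies in $F$ and is still free. The free set is always a union of aligned intervals of the current length, so the procedure succeeds whenever $\ell(Y)\le|F|$.

\begin{lemma}\label{lm:fit}
If $\ell(Y)\le(1-\eta)|F|$ and $\ell(Y')\le(1-\eta)|F'|$, then the items of $Y\cap Y'$ that random fit places differently on $(Y,F)$ and $(Y',F')$ have expected total length at most $\bigl(|F\sd F'|+\ell(Y\sd Y')\bigr)\ln(1/\eta)$.
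\end{lemma}

\begin{proof}
By comparing both runs with the run on $(Y\cap Y',F\cup F')$, we may assume that $Y\subseteq Y'$ and $F'\subseteq F$. Let $Z=|F\setminus F'|+\ell(Y'\setminus Y)$, and perform the two runs side by side. By Observation~\ref{obs:mono}, the free set of the second run always stays inside that of the first, and their volumes differ by at most $Z$. If the first run has free volume $v$ when an item of length $\ell$ is placed, this item is placed differently with probability at most $Z/v$. It contributes at most $Z\ell/v\le Z\ln(v/(v-\ell))$. These terms sum to $Z\ln\bigl(|F|/(|F|-\ell(Y))\bigr)\le Z\ln(1/\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:reduction}]
Let $b$ be the total rounded size of the big objects of $S$, and store them in $[0,b)$ with the given allocator. If $\delta^3W\le1$ there are no small objects and we are done. Otherwise let $P=\delta^2W$. Draw $\theta$ uniformly from $(0,1)$ and put $\langle z\rangle=\lceil z+\theta\rceil$. Then $z\le\langle z\rangle\le z+2$ and $\E|\langle z\rangle-\langle z'\rangle|=|z-z'|$.

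Consider each possible small rounded size $c\in[2^e,2^{e+1})$, and let $n_c$ be the number of objects that have it. A \emph{page} for $c$ has length $P_c=2^{e+1}/\delta\le P$ and contains $h_c=\lfloor P_c/c\rfloor\ge1/\delta$ slots of length $c$. Thus $P_c/h_c\le(1+\delta)c$. We create pages numbered $1,\dots,\langle(1+\delta)n_c/h_c\rangle$ and number their slots consecutively. The objects of rounded size $c$ are assigned to these slots by random fit with unit lengths. At least a $\delta/2$ fraction of the slots stays empty. The pages of all sizes are then placed by random fit in
\[
F=\Bigl[\,P\langle b/P\rangle,\ P\bigl\langle(\mu(S)+10\delta M)/P\bigr\rangle\Bigr).
\]

We check that they fit. Lemma~\ref{lm:rounding} gives $\sum_cP_c\le2P/\delta\le2\delta M$. Hence $b$ plus the total length of the pages is at most
\[
(1+\delta)^3\mu(S)+2\sum_cP_c\le\mu(S)+8\delta M .
\]
Since $2P\le\delta M$, at least $\delta M$ cells of $F$ stay free, and $F$ ends no later than $\mu(S)+11\delta M\le\mu(S)+\e M\le M$.

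Now add an object $x$. Big objects move only if $x$ is big, at expected cost at most $\beta\tmu(x)\le2\beta\mu(x)$. A small object moves only if its page moves or its slot changes. In expectation, $F$ changes by at most $\tmu(x)+\mu(x)$ cells, and the new pages have total length at most $(1+\delta)^2\tmu(x)$. By Lemma~\ref{lm:fit} with $\eta=\delta$, moving pages costs $O(\log(1/\delta))\mu(x)$ in expectation. Slots change only if $x$ is small, and only for objects of the same rounded size. For that size there is one new object and, in expectation, there are $1+\delta$ new slots. By Lemma~\ref{lm:fit} with $\eta=\delta/2$, an expected $O(\log(1/\delta))$ objects change slots, each of size at most $\tmu(x)$. The expected overhead is therefore $O(\beta+\log(1/\e))$.
\end{proof}

\end{document}
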